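\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{openquestion}{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mar}{mar}

\title[Sandpile avalanches on the Sierpinski gasket]{Sandpile avalanches on the Sierpinski gasket: the $3/2$ law and exact multiscaling}
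\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian sandpiles, avalanches, waves, critical exponents, multiscaling, uniform spanning trees, analysis on fractals.}

\begin{document}

\begin{abstract}
We study avalanches of the stationary abelian sandpile on the graphical Sierpinski gasket ($SG$).

When the chip is dropped at a fixed vertex of the infinite gasket, the avalanche is almost surely finite, and its area exceeds $x$ with probability $x^{-1/2+o(1)}$. We also find the exponents of its radius, its number of waves, and its number of topplings. This answers a question of Heizmann, Kaiser, and Sava-Huss.

When the chip is dropped at a random vertex of a finite gasket, we determine the joint tail of the area and the number of waves, and from it the growth exponent of every moment of the number of topplings. As a function of the order of the moment, this exponent is piecewise linear with two breaks. Thus finite-size scaling fails on $SG$, which settles a question raised by Daerden, Priezzhev, and Vanderzande.

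The main step is to show that the stationary pile transmits a small current only in rare bursts. This rests on an arithmetic property of harmonic extension on $SG$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The abelian sandpile of Bak, Tang, and Wiesenfeld \cite{BTW} is the standard model of self-organized criticality. On a finite connected graph it is governed by the \textbf{graph Laplacian}
\[
\Delta v(x)=\sum_{y\sim x}\bigl(v(y)-v(x)\bigr).
\]
Fix a nonempty set $S$ of sinks. A vertex $x\notin S$ holding at least $\deg(x)$ chips \textbf{topples}, sending one chip to each neighbor, and chips that reach $S$ are lost. Repeated addition and stabilization preserves the uniform measure on recurrent configurations \cite{Dhar}. Adding one chip at $z$ to a sample from this measure sets off an \textbf{avalanche}. Its \textbf{area} $\sA$ is the number of vertices that topple, and its \textbf{radius} $\sR$ is their largest distance from $z$. We write $\sW$ for the number of topplings at $z$, which is the number of \textbf{waves}, and $\sT$ for the total number of topplings. One always has $\sT\le\sA\sW$.

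This paper determines the scaling exponents of these quantities on the graphical Sierpinski gasket. Chen and Kudler-Flam \cite{CKF} solved the deterministic single-source problem on $SG$, and listed the stationary problem among their open directions. Two questions guide us.

\begin{enumerate}[wide]
\item \emph{Critical exponents on recurrent graphs.}
Avalanche exponents are known on regular trees \cite{DMaj} and on $\mathbb{Z}^d$ for $d\ge5$ \cite{Hut}. For $d=3$ see Li, Liu, and Shiraishi \cite{LLS}. These graphs are transient, so $\sW$ has bounded mean and an avalanche can be compared with a single wave. On a recurrent graph the mean diverges, and even finiteness is delicate. Avalanches on $\mathbb{Z}^2$ obey power-law lower bounds \cite{BHJ}, and were only recently shown to be finite by Bou-Rabee \cite{BR}. They are infinite with probability $1/4$ on the Vicsek graph \cite{HKS2}, and almost surely on the comb \cite{KSU}. For other self-similar graphs see \cite{MN,CCC}. Heizmann, Kaiser, and Sava-Huss \cite[\S6]{HKS1} asked whether avalanches on the infinite gasket are finite, and how they are distributed.

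\item \emph{Finite-size scaling or multiscaling?}
The finite-size scaling hypothesis says that in volume $V$ one has $\PP(\sT\ge x)\approx x^{-a}f(x/V^b)$, with $f$ rapidly decaying. It implies $\EE\sT^q\approx V^{b(q-a)_+}$. De Menech, Stella, and Tebaldi \cite{DST,TDS} argued from simulations that this fails on $\mathbb{Z}^2$, because of rare avalanches with very many waves. Ali and Dhar \cite{AD} showed that it fails on decorated one-dimensional chains. Daerden, Priezzhev, and Vanderzande \cite[\S5]{DPV} raised the question for $SG$.
\end{enumerate}

\emph{Notation.} The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless a dependence is indicated. We write $\osc$ for maximum minus minimum, $\avg$ for a uniform average, and $|e|$ for the total mass of a configuration $e\ge0$.

\subsection{The gasket and its cells}

Let $G_0$ be a triangle, and let $G_{n+1}$ be three copies of $G_n$ glued pairwise at corners. We nest these graphs at a common corner $o$, and set $SG=\bigcup_nG_n$. The copies of $G_k$ that make up $G_n$ are its \textbf{cells of level $k$}. A cell $B$ has a set $\partial B$ of three corners and an interior $B^\circ=B\setminus\partial B$. Its subcells of level $k-\ell$ are said to have \textbf{depth} $\ell$, and those of depth $1$ are its children. Put $d_H=\log_23$, $\rho_k=(5/3)^k$, and
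\[
\kappa=\log_35-\tfrac12=0.9649\ldots,\qquad \lambda=\frac{20+\sqrt{205}}{15},\qquad \theta=1-\log_3\lambda=0.2466\ldots
\]
Here $\rho_k$ is the resistance scale of $G_k$, and $\lambda$ is the growth rate of loop-erased random walk \cite{DD,STW}. The sink set $S$ is always a nonempty set of corners of the finite gasket, and $\eta$ is a uniform recurrent configuration.

\subsection{Avalanche exponents on $SG$}

\begin{theorem}[Avalanches at a fixed vertex]\label{thm:fixed}
Fix a vertex $z$ of $SG$, and let $S=\partial G_N\setminus\{o\}$. As $x\to\infty$, uniformly in $N\ge2\log_2x$,
\begin{align*}
\PP(\sA\ge x)&=x^{-1/2+o(1)}, & \PP(\sR\ge x)&=x^{-d_H/2+o(1)},\\
\PP(\sW\ge x)&=x^{-1/(2\kappa)+o(1)}, & \PP(\sT\ge x)&=x^{-1/(2+2\kappa)+o(1)}.
\end{align*}
The same holds under any weak limit of the stationary measures as $N\to\infty$. In particular, avalanches on $SG$ are almost surely finite.
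\end{theorem}

In the convention $\PP(\sA\ge x)\approx x^{1-\tau}$, the first formula reads $\tau=3/2$. This is also the mean-field value, but the mechanism is different: here an avalanche of area $x$ can have about $x^{\kappa}$ waves.

Seen from far away, every fixed vertex sits at the corner $o$. A random vertex does not, and its avalanches are described by two scales.

\begin{theorem}[Joint law at a random vertex]\label{thm:joint}
Let $z$ be a uniform vertex of $G_N$, and let $V=3^N$. For $0\le\beta\le\alpha<1$, as $N\to\infty$,
\[
\PP\bigl(\sW\ge V^{\kappa\beta}\bigr)=V^{-\beta/2+o(1)},\qquad
\PP\bigl(\sW\ge V^{\kappa\beta},\ \sA\ge V^\alpha\bigr)=V^{-\beta/2-\theta(\alpha-\beta)+o(1)}.
\]
\end{theorem}

\begin{remark}
Kutnjak-Urbanc, Zapperi, Milo\v{s}evi\'c, and Stanley \cite{KZMS} estimated $\tau=1.51\pm0.04$ numerically. Daerden and Vanderzande \cite{DV} derived the heuristic relation $\tau=\log_3(9/5)+\gamma$, where $\sW\approx\sA^\gamma$. They conjectured $\gamma=1$, which gives $\tau\approx1.535$. Their relation is correct at a fixed vertex, with $\gamma=\kappa$. Their simulations use a random vertex, and there Theorem \ref{thm:joint} shows that the area does not determine the number of waves.
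\end{remark}

\subsection{Multiscaling on $SG$}

Put $\theta'=(\frac12-\theta)/\kappa=0.2625\ldots$, and note that $\theta<\theta'$.

\begin{theorem}[Exact multiscaling]\label{thm:multi}
In the setting of Theorem \ref{thm:joint}, for every $q>0$,
\[
\lim_{N\to\infty}\frac{\log\EE\sT^q}{\log V}=\max\Bigl\{0,\ q-\theta,\ (1+\kappa)q-\tfrac12\Bigr\}.
\]
Moreover, for $0<\gamma<1+\kappa$,
\[
\PP(\sT\ge V^\gamma)=V^{-\theta\min(\gamma,1)-\theta'(\gamma-1)_++o(1)}.
\]
\end{theorem}

The moment exponent has breaks at $q=\theta$ and at $q=\theta'$, whereas finite-size scaling allows only one. Table \ref{table} describes the avalanches responsible.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
\emph{Avalanches of area $V$} & \emph{Probability} & \emph{Waves} & \emph{Topplings} & \emph{Dominate $\EE\sT^q$ for}\\ \hline\hline
thin & $V^{-\theta}$ & $1$ & $V$ & $\theta<q<\theta'$\\ \hline
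thick & $V^{-1/2}$ & $V^{\kappa}$ & $V^{1+\kappa}$ & $q>\theta'$
\end{tabular}
\medskip
\caption{The two extreme kinds of large avalanche, up to factors $V^{o(1)}$.}
\label{table}
\end{table}

\subsection{Key ideas behind the proofs}

\subsubsection{Intermittent outflow}
Fix a sink $a\in S$ of $G_n$. Let $\sigma_n$ consist of one chip at each corner outside $S$, and $\lceil\rho_n\rceil$ chips at each neighbor of $S\setminus\{a\}$. Let $J_m$ be the number of chips that fall into $a$ when $m\sigma_n$ is added to $\eta$. Its mean is of order $m$. The mass of the pile fluctuates by $3^{n/2}$, and we show that a smaller input is usually almost entirely withheld.

\begin{theorem}[Intermittent outflow]\label{thm:outflow}
For every $\epsilon>0$ there is $\ell$ such that $\PP(J_m\ge\epsilon m)\le\epsilon$ whenever $m$ is a power of $3$ with $1\le m\le3^{n/2-\ell}$.
\end{theorem}

The proof is an influence argument, in the spirit of the Margulis--Russo formula. A current leaves a cell unchanged only if the odometer is an \emph{integer-valued} harmonic function there. Harmonic extension acts on boundary values, modulo such functions, by three endomorphisms of a torus, and most words in them keep a generic point away from zero. So most small cells are changed, and a cell filled to capacity must release chips. The difficulty is that released chips reach the sink only through rare avalanches, which might avoid the changed cells. We exclude this by a maximum principle: a local addition barely alters the current through its own cell, however large an avalanche it causes.

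\subsubsection{Rigidity of the spanning forest}
Recurrent configurations correspond to spanning forests \cite{MD}, and waves to forests with an extra root at $z$ \cite{IKP}. Put
\[
t_k=3^{\kappa k}=\rho_k3^{k/2}.
\]
Theorem \ref{thm:outflow} implies that the first $t_k$ waves leave the forest unchanged in most cells above level $k$. An avalanche therefore has a core, which attains level $k$ with probability about $3^{-k/2}$, and beyond the core it follows existing branches of the forest. That a last wave follows such branches is the observation of Dhar and Manna \cite{DMan}, used in \cite{BHJ} for lower bounds. It accounts for the constant $\theta$.

\medskip
Section \ref{sec:cells} collects the tools. Theorem \ref{thm:outflow} is proved in \S\ref{sec:outflow}, and Theorems \ref{thm:fixed}, \ref{thm:joint}, and \ref{thm:multi} in \S\ref{sec:aval}. Some open questions appear in \S\ref{sec:open}.

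\section{Recurrent sandpiles on cells of $SG$}\label{sec:cells}

We use standard facts on $SG$ from \cite{Str}, and on sandpiles from \cite{Jar}.

\subsection{Potential theory}
Let $B$ be a cell of level $k$. Write $\mathcal{E}_B(\phi)=\sum(\phi(x)-\phi(y))^2$, summed over the edges of $B$, and $\langle f,\phi\rangle=\sum_{B^\circ}f\phi$. For $a\in\partial B$, let $h_a$ be harmonic in $B^\circ$ with boundary values $\one_a$. On the three midpoints, $h_a$ equals $\frac25,\frac25,\frac15$. Also $\mathcal{E}_B(h_a)=2/\rho_k$, and $(\osc_B\phi)^2\le C\rho_k\mathcal{E}_B(\phi)$ for every $\phi$. Put
\[
\nabla_av=\sum_{y\in B,\,y\sim a}(v(y)-v(a)),\qquad
\|f\|_B=\sup\bigl\{|\langle f,\phi\rangle|:\ |\phi|\le1,\ \mathcal{E}_B(\phi)\le2/\rho_k\bigr\}.
\]
The Green function of $B$ has supremum and energy at most $C\rho_k$. Hence Green's identity gives
\begin{gather}
\nabla_av=\rho_k^{-1}\sum_{b\in\partial B}(v(b)-v(a))-\langle\Delta v,h_a\rangle,\label{eq:green}\\
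\max_B\Bigl|v-\sum_{a\in\partial B}v(a)h_a\Bigr|\le C\rho_k\|\Delta v\|_B.\label{eq:harm}
\end{gather}

\subsection{Odometers}
A stable configuration $\xi$ is recurrent if and only if it has no \emph{forbidden set}. This means a nonempty set $Z$ of non-sink vertices such that each $x\in Z$ has more than $\xi(x)$ neighbors in $Z$. For any integer configuration $\sigma$ there is a unique integer function $u[\sigma]$, zero on $S$, such that $[\sigma]:=\sigma+\Delta u[\sigma]$ is recurrent. By uniqueness,
\begin{equation}\label{eq:cocycle}
u[\sigma+\sigma']=u[\sigma]+u\bigl[[\sigma]+\sigma'\bigr].
\end{equation}
For $\sigma\ge0$, the function $u[\eta+\sigma]$ is the usual odometer. For any deterministic $\sigma$, the configuration $[\eta+\sigma]$ is uniform. Therefore $\EE u[\eta+\sigma]=\mathsf{G}^S\sigma$, where $\mathsf{G}^S$ is the inverse of $-\Delta$ with zero boundary values on $S$.

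\begin{lemma}[Maximum principle]\label{lem:max}
Let $Z$ be a set of non-sink vertices. Suppose that $\xi_1$ has no forbidden subset of $Z$, that $\xi_2$ is stable on $Z$, and that $v$ is an integer function with $\Delta v\ge\xi_1-\xi_2$ on $Z$. Then $\max_Zv$ is at most the maximum of $v$ on the outer boundary of $Z$. In particular $u[\sigma]$ is increasing in $\sigma$.
\end{lemma}

\begin{proof}
Otherwise let $Z'$ be the set of maximizers in $Z$. If $x\in Z'$ has $d$ neighbors in $Z'$, then $\xi_1(x)\le\deg(x)-1+\Delta v(x)\le d-1$. So $Z'$ is forbidden.
\end{proof}

\begin{lemma}[Local perturbations]\label{lem:local}
Let $\sigma_1=\sigma_2$ outside a cell $B$ of level $k$, and let $v=u[\sigma_1]-u[\sigma_2]$. Either $v\le0$ off $B^\circ$, or some $b\in\partial B\setminus S$ satisfies
\begin{equation}\label{eq:barrier}
0\le\rho_k^{-1}\osc_{\partial B}v\le-\Delta v(b)-\langle\Delta v,h_b\rangle.
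\end{equation}
If $\sigma_1\ge\sigma_2$, with equality off $B^\circ$, then $\osc_Bv\le C\rho_k(1+\|\Delta v\|_B)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:max}, a positive maximum of $v$ off $B^\circ$ is attained at a corner $b$. Then $\nabla_bv\ge\Delta v(b)$, and \eqref{eq:green} gives \eqref{eq:barrier}. In the last situation $v\ge0$ and $|\Delta v(b)|\le3$, and we conclude by \eqref{eq:harm}.
\end{proof}

\subsection{Spanning forests}
Let $Z_p(t)$ be the sum of $t^{\text{cycle rank}}$ over spanning subgraphs of $G_k$ with $p$ components, each containing a corner. For $p=2$ we prescribe which corner is isolated. At level $0$ we have $(Z_1,Z_2,Z_3)=(3+t,1,1)$. Listing the connections in the three children, as in \cite{CC}, gives
\begin{equation}\label{eq:rec}
\begin{gathered}
Z_1'=tZ_1^3+6Z_1^2Z_2,\qquad Z_2'=tZ_1^2Z_2+7Z_1Z_2^2+Z_1^2Z_3,\\
Z_3'=3tZ_1Z_2^2+12Z_1Z_2Z_3+14Z_2^3,
\end{gathered}
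\end{equation}
where primes denote the next level. At $t=0$ these count forests, and $Z_2=\rho_kZ_1/3$, $Z_1Z_3=3Z_2^2$.

Let $F$ be a spanning forest, oriented toward a set of roots that avoids $B^\circ$. Each component of $F\cap B$ has exactly one vertex with no outgoing edge in $B$. This vertex is a corner, and we call it a \textbf{root of $B$}. The \textbf{type} of $B$ is the map sending each corner to the root of its component. A root set with two elements allows two types, with equally many forests. Any other root set determines the type.

Suppose $F$ is uniform. Given the types of some cells with disjoint interiors, and given the forest outside them, the forests inside are independent and uniform. By \eqref{eq:rec}, given the type of a cell, each compatible arrangement of types of its children has probability at least $1/50$.

We say that a path \emph{crosses} a cell if it uses one of its edges. The next computation is from \cite{DD,STW}.

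\begin{lemma}\label{lem:cross}
Take a uniform forest of $B$ of a type that connects two given corners. The expected number of depth-$L$ subcells crossed by the path between them lies between $c\lambda^L$ and $C\lambda^L$. If the forest is a tree, the path crosses the depth-$L$ subcell at the third corner with probability $3^{-L}$.
\end{lemma}

\begin{proof}
Record the numbers of crossed children that carry one and two components. For a tree, this pair is $(2,0)$, $(1,1)$, or $(2,1)$, each with probability $1/3$. Only in the last case is the third child crossed, and it then carries a tree. For a forest with two components, the pair is $(2,0),(0,2),(1,1),(1,2)$ with probabilities $\frac3{10},\frac1{10},\frac4{10},\frac2{10}$. The mean matrix $\left(\begin{smallmatrix}5/3&2/3\\6/5&1\end{smallmatrix}\right)$ has leading eigenvalue $\lambda$.
\end{proof}

\subsection{Burning and waves}
The burning bijection of \cite{MD} can be run on any schedule; compare \cite{GJ}. At each step a prescribed set of non-sink vertices is examined. An examined vertex burns if its height is at least its number of unburnt neighbors. The height of a vertex that burns then lies in an interval whose length is the number of neighbors burnt since its previous examination. A fixed rule converts the position in this interval into a choice of parent among those neighbors. The resulting forest determines the heights, since each vertex burns at its first examination after its parent has burnt.

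We use a schedule adapted to all cells at once. A \emph{phase} of a level-$1$ cell consists of seven steps, each examining the whole cell. A phase of a larger cell consists of four rounds, each made of one phase of each child. In some round no midpoint burns. So by induction, nothing in a cell can burn at the end of its phase. We ignite $S$ and run a phase of $G_N$. This turns $\eta$ into a uniform forest $F$ rooted at $S$.

A \textbf{wave} of the avalanche at $z$ consists of toppling $z$ once and stabilizing all other vertices. Each vertex topples at most once in a wave, and we identify the wave with the set of those that do. Let $\zeta$ be the configuration just before the wave, restricted to the vertices other than $z$. By \cite{IKP}, the map $(\eta,\text{wave})\mapsto\zeta$ is a bijection onto the recurrent configurations with sink set $S\cup\{z\}$.

To burn $\zeta$, we ignite $z$, run a phase of each level-$1$ cell containing $z$, and run a phase of $G_N$. Then we ignite $S$ and run another phase of $G_N$. The result is the \emph{forest of the wave}, and its tree rooted at $z$ is the wave itself. By the matrix-tree theorem,
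\begin{equation}\label{eq:mtt}
\#\{\text{forests rooted at }S\cup\{z\}\text{ that join }x\text{ to }z\}=\mathsf{G}^S(z,x)\cdot\#\{\text{forests rooted at }S\}.
\end{equation}

\begin{lemma}[Decoupling]\label{lem:dec}
Take cells of positive level with disjoint interiors. Condition on their types and on $F$ outside them. Then the heights outside the cells are determined, and the interior configurations are independent. If a cell $B$ has root set $S'$, extend $\eta|_{B^\circ}$ by $1$ on $\partial B\setminus S'$. The conditional law of this extension is at most $8$ times the stationary law of the graph $B$ with sinks $S'$. The same holds for a uniform $\zeta$, provided that the cells do not contain $z$.
\end{lemma}

\begin{proof}
A corner of $B$ with its parent outside $B$ burns in a phase of the level-$1$ cell containing that parent. So during a phase of $B$, what burns is exactly the trees of $F\cap B$ whose roots have burnt earlier. The conditioning therefore determines the burning times outside the cells, and the phase in which each corner burns. Hence it determines the heights outside, and makes $\eta|_{B^\circ}$ a function of $F\cap B$.

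The extension is recurrent for $(B,S')$, by the same burning order. From $\eta|_{B^\circ}$ and the parents of the non-root corners we can rerun the burning in $B$, so the function is at most $4$-to-$1$. Finally, the type accounts for at least half of the forests of $B$ rooted at $S'$.
\end{proof}

\subsection{Mass fluctuations}
Let $B$ have level $k$. For a constant $\mu$ fixed below, define the \textbf{noise}
\[
\cN_B(\xi)=\max_{0\le\ell\le k}\ \max_{B'\text{ of depth }\ell}\ (3/2)^\ell\Bigl(1+\Bigl|\sum_{x\in B'^\circ}\xi(x)-\mu3^{k-\ell}\Bigr|\Bigr).
\]
It does not increase when $B$ is replaced by a subcell.

\begin{lemma}\label{lem:noise}
Recurrent configurations satisfy $\|\xi-\xi'\|_B\le C(\cN_B(\xi)+\cN_B(\xi'))$. There is $\mu$ such that
\[
\PP\bigl(\cN_B(\eta)>x3^{k/2}\bigr)\le Ce^{-cx^2}\qquad(x>0),
\]
even conditionally on the heights outside $B$. This bound also holds for a uniform $\zeta$ if $z\notin B$.
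\end{lemma}

\begin{proof}
Let $\phi$ be as in the definition of $\|\cdot\|_B$. By Cauchy--Schwarz, its oscillations on the depth-$\ell$ subcells sum to at most $C(3/\sqrt5)^\ell$. Assign each vertex to one level-$0$ cell containing it. Approximate $\phi$ on each depth-$\ell$ subcell by one of its values there, and telescope in $\ell$. The $\ell$th term of $\langle\xi-\xi',\phi\rangle$ is at most $C(2/\sqrt5)^\ell(\cN_B(\xi)+\cN_B(\xi'))$. This proves the first claim.

Now take the stationary pile on $G_k$, $k\ge1$. By Merino's theorem \cite{Mer}, the generating function of its mass minus $3^{k+1}-2|S|$, in the variable $1+t$, is the Tutte polynomial of $G_k/S$ at $(1,1+t)$. According as $|S|=1,2,3$, this is $Z_1$, $tZ_1+2Z_2$, or $t^2Z_1+3tZ_2+Z_3$. Put $r=Z_1/Z_2$, $s=tr$, and $y=Z_1Z_3/Z_2^2$. Then \eqref{eq:rec} becomes
\[
r'=r\,\frac{6+s}{7+y+s},\qquad y'=\frac{(6+s)(14+12y+3s)}{(7+y+s)^2},\qquad Z_1'=Z_1^3\,\frac{6+s}{r}.
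\]
The induced map on $(s,y)$ has the attracting fixed point $(0,3)$, with multipliers $3/5$ and $3/25$. So for complex $t$ in a small fixed disc, $|s|+|y-3|\le C|t|$ at all levels, and $\log(r(t)/r(0))=O(k|t|)$. It follows that the logarithm of each of the three normalized generating functions equals $3^k\psi(t)+O(k|t|)$. Here $\psi$ is one analytic function, with $\psi(0)=0$.

Take $\mu=3+\psi'(0)$. Since $k|t|\le C+3^k|t|^2$ and the mass is at most $C3^k$, Chernoff's bound shows that the mass is within $x3^{k/2}$ of $\mu3^k$ except with probability $Ce^{-cx^2}$. By Lemma \ref{lem:dec} this applies to every subcell. A union bound gives $\sum_\ell C3^\ell\exp(-cx^2(4/3)^\ell)$, which suffices. A second use of Lemma \ref{lem:dec} gives the remaining statements.
\end{proof}

\section{Intermittent outflow on $SG$: Proof of Theorem \ref{thm:outflow}}\label{sec:outflow}

\subsection{Arithmetic of harmonic extension}
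Give $\mathbb{R}^3/\mathbb{R}(1,1,1)$ its Euclidean norm, and let $\Lambda$ be the image of $\mathbb{Z}^3$. For a function $v$ on a cell $B$ of level $k$, define the point $x_B(v)=5^{-k}v|_{\partial B}$ of this plane. If $v$ is harmonic, then on the $p$th child this point becomes $M_px_B(v)$, where
\[
M_px=x+(3x_p-x_0-x_1-x_2)e_p\qquad(p=0,1,2).
\]
The map $M_p$ multiplies $e_p$ by $3$ and fixes the orthogonal line. For a word $w$ of length $L$, put $M_w=M_{w_L}\cdots M_{w_1}$. Since $\det M_w=3^L$, we have $M_w^{-1}\Lambda\subset3^{-L}\Lambda$.

On $\Lambda/3\Lambda$ we have $M_px=x-s(x)e_p$, where $s(x)=x_0+x_1+x_2$, and so $s(M_px)=0$. Thus the kernel of $M_w$ on $\Lambda/3\Lambda$ is spanned by $e_{w_1}$. A finite $3$-group with no element of order $3$ is trivial, and therefore
\begin{equation}\label{eq:kernel}
M_w^{-1}\Lambda\cap M_{w'}^{-1}\Lambda=\Lambda\qquad\text{if }w_1\ne w_1'.
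\end{equation}

\begin{lemma}\label{lem:words}
Let $L$ be large, $1\le d\le L$, and $0<\beta\le3^{-4L}$. If $\dist(y,3^{-d}\Lambda)\ge\beta$, then $\dist(M_wy,\Lambda)\ge3^{0.55L}\beta$ for all but a fraction $3^{-d}+e^{-cL}$ of the words of length $L$.
\end{lemma}

\begin{proof}
For a unit vector $x$ at angle $\varphi$ from $e_0$,
\[
\prod_p|M_px|^2=\prod_p\bigl(5+4\cos(2\varphi+2\pi p/3)\bigr)=65+16\cos6\varphi\ge49.
\]
Since $\frac16\log_349>0.59$, Azuma's inequality shows that $|M_wx|<3^{0.55L}$ for at most a fraction $e^{-cL}$ of the words.

For each word $w$ violating the conclusion, there is $y_0\in M_w^{-1}\Lambda$ with $|M_w(y-y_0)|<3^{0.55L}\beta$. Then $y_0\in3^{-L}\Lambda$ and $|y-y_0|\le3^{-3L}$, so $y_0$ does not depend on $w$. If all such words share their first $d$ letters, we are done. Otherwise \eqref{eq:kernel}, applied after the common prefix, gives $y_0\in3^{-d}\Lambda$. Then $|y-y_0|\ge\beta$, and the first paragraph applies.
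\end{proof}

Define the \textbf{margin} of $v$ on a cell $B$ of level $k$ by
\[
\mar_B(v)=\dist\bigl(x_B(v),\,3^{-\lfloor k/100\rfloor}\Lambda\bigr).
\]

\begin{lemma}[Descent]\label{lem:descent}
Let $C\le g\le0.45k$, and put $L=\lfloor g/100\rfloor$ and $k'=k-L$. Suppose that $\mar_B(v)\ge\frac123^{g-k/2}$ and $\|\Delta v\|_B\le3^{k/2+8g/9}$. Then all but a fraction $3^{-cg}$ of the level-$k'$ subcells $B'$ satisfy
\[
\mar_{B'}(v)\ge2\cdot3^{g+L/100-k'/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:words} to $y=3^{\lfloor k'/100\rfloor}x_B(v)$, with $d=\lfloor k/100\rfloor-\lfloor k'/100\rfloor$ and $\beta=\frac123^{\lfloor k'/100\rfloor+g-k/2}\le3^{-0.04k}$. For the stated fraction of subcells, the harmonic extension of $v|_{\partial B}$ has margin at least $\frac123^{g+0.05L-k'/2}$. By \eqref{eq:harm}, passing to $v$ changes this by at most $C5^L3^{8g/9-k/2}$, which is less than $3^{g-k/2}$.
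\end{proof}

\begin{lemma}[Release]\label{lem:release}
There is $c_0>0$ such that every integer function $v$ on a cell $B$ of level $k$ with $\mar_B(v)\ge\frac123^{-0.05k}$ satisfies $\sum_{B^\circ}|\Delta v|\ge c_03^{0.9k}$.
\end{lemma}

\begin{proof}
If $v$ is harmonic, then $M_wx_B(v)\in\Lambda$ for all words of length $k$, and the margin is zero by \eqref{eq:kernel}. This proves the claim for $k\le k_0$, with $c_0=3^{-k_0}$. Let $k>k_0$, with $k_0$ large. We may assume that the sum is at most $3^{0.9k}$. By Lemma \ref{lem:descent} with $g=0.45k$, at least half of the depth-$L$ subcells satisfy the hypothesis. By induction the sum is at least $\frac123^Lc_03^{0.9(k-L)}\ge c_03^{0.9k}$.
\end{proof}

\subsection{Small cells influence the outflow}
Fix a sink $a$ of $G_n$, and put $J(\xi)=\nabla_au[\xi]$. This is increasing in $\xi$, and additive as in \eqref{eq:cocycle}. For deterministic $\sigma$ and $e\ge0$, the formula for the mean odometer gives
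\begin{equation}\label{eq:mean}
\EE\bigl[J(\eta+\sigma+e)-J(\eta+\sigma)\bigr]\le|e|.
\end{equation}
Suppose that $a\in\partial B$ and that $e\ge0$ is supported in $B^\circ$. Then \eqref{eq:green} and Lemmas \ref{lem:local} and \ref{lem:noise} give
\begin{equation}\label{eq:sink}
\langle e,h_a\rangle-C\cN\le J(\xi+e)-J(\xi)\le C(|e|+\cN),\qquad\cN=\cN_B([\xi])+\cN_B([\xi+e]).
\end{equation}

Let $B_*$ be the cell of level $i<n$ at $a$. Let $\sigma\ge0$ vanish on $B_*$, and put $Y(\xi)=J(\xi+\sigma)$. Given an integer $j$, set
\[
g(k)=\min\{0.45k,\ (i+j-k)/100\}.
\]
Call a level-$k$ cell $B\subset B_*$ \textbf{good} for $\eta$ if $\mar_B(u[\eta+\sigma])\ge3^{g(k)-k/2}$. The \emph{rim} of $B$ is the set of interior vertices on its three outer sides. Let $\eta_B$ be $\eta$ with the heights on the rim raised to $3$, and let $\eta^B$ be $\eta$ with all heights in $B^\circ$ raised to $3$.

\begin{proposition}\label{prop:influence}
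Given $\epsilon>0$, let $j$ be large, and let $i$ be large in terms of $j$. Suppose that $\PP(B_*\text{ is good})\ge\epsilon$. Then there is a level $1\le k_*\le j$ such that
\[
\avg_B\ \EE\bigl[Y(\eta^B)-Y(\eta_B)\bigr]\ge1,
\]
where $B$ ranges over the level-$k_*$ subcells of $B_*$.
\end{proposition}

\begin{proof}
Starting from $k=i$, pass repeatedly from $k$ to $k'=k-\lfloor g(k)/100\rfloor$, and stop at the first level $k_*\le j$. All these levels have $g(k)\ge j/100$, and $g(k_*)=0.45k_*$. Mark one interior vertex in each level-$k_*$ subcell of $B_*$. For a marked vertex $z$, let $B_k(z)$ be the level-$k$ cell containing it. Put
\begin{gather*}
K_k=3^{\lfloor k/2+2g(k)/3\rfloor},\qquad D_k^z(\eta)=Y(\eta+K_k\one_z)-Y(\eta)\ge0,\\
Q_k=K_k^{-1}\avg_z\ \EE\bigl[D_k^z;\ B_k(z)\text{ is good}\bigr].
\end{gather*}
Since $h_a\ge2/5$ on one child of $B_*$, \eqref{eq:sink} gives $Q_i\ge\frac2{15}\epsilon-C3^{i/2}/K_i\ge\epsilon/8$. We carry this bound down to level $k_*$. Abbreviate $B=B_k(z)$, $K=K_k$, and $g=g(k)$.

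\emph{Step 1: Large noise can be neglected.} Call $\xi$ \emph{calm} if $\cN_B([\xi])\le K$. We claim that for every deterministic $\sigma'$,
\begin{equation}\label{eq:calm}
\EE\bigl[D_k^z;\ \eta+\sigma'\text{ is not calm}\bigr]\le9^{-g}K.
\end{equation}
By stationarity and \eqref{eq:cocycle} we may take $\sigma'=0$, at the price of replacing $\sigma$ by $\sigma-\sigma'$. The event has probability at most $C\exp(-c3^g)$, even given the heights outside $B$.

If $g=(i+j-k)/100$, then \eqref{eq:sink} in $B_*$ gives $\|D_k^z\|_{L^2}\le C(K+3^{i/2})\le C3^{50g}K$, and we use Cauchy--Schwarz. If $g=0.45k$, bound $D_k^z$ by replacing $\eta|_B$ with $3$ in its first term and with $0$ in its second. This bound depends only on the heights outside $B$. By \eqref{eq:mean} its mean is at most $K+6|B|\le C3^{3g}$. This proves \eqref{eq:calm}.

\emph{Step 2: From level $k$ to level $k'$.} Put $B'=B_{k'}(z)$, $K'=K_{k'}$, and $P=K/K'$. This is an integer, at most $3^{1+g/100}$. Let $C_1$ be a large constant. Let $\Omega_z$ be the event that all of
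\[
\eta+pK'\one_z,\qquad\eta+\sigma+pK'\one_z\qquad(0\le p\le P),\qquad\eta+\sigma+C_1K\one_{\partial B}
\]
are calm. By \eqref{eq:calm}, $\EE[D_k^z;\Omega_z^c]\le3^{-g}K$. Let $H_z$ be the event that $\mar_{B'}(u[\eta+\sigma])\ge2\cdot3^{g(k')-k'/2}$.

On $\Omega_z$ we can bound $D_k^z$ by a variable $\bar D_B$ of mean at most $CK$ which is the same for all marked $z\in B$. If $a\in B$, take $\bar D_B=CK$, by \eqref{eq:sink}. Otherwise take $\bar D_B=Y(\eta+C_1K\one_{\partial B})-Y(\eta)$. To see that this works, compare the two additions by Lemma \ref{lem:local}. The right side of \eqref{eq:barrier} is at most $CK-C_1K<0$, so the first alternative holds.

If $B$ is good, Lemma \ref{lem:descent} shows that $\Omega_z\setminus H_z$ occurs for at most a fraction $3^{-cg}$ of the marked $z\in B$. Hence
\begin{equation}\label{eq:step}
K^{-1}\avg_z\ \EE\bigl[D_k^z;\ H_z\cap\Omega_z\bigr]\ge Q_k-C3^{-cg}.
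\end{equation}

Now put $\eta_p=[\eta+pK'\one_z]$. By \eqref{eq:cocycle}, we have $D_k^z(\eta)=\sum_{p<P}D_{k'}^z(\eta_p)$, and
\[
u[\eta_p+\sigma]-u[\eta+\sigma]=\bigl(u[\eta+\sigma+pK'\one_z]-u[\eta+\sigma]\bigr)-u[\eta+pK'\one_z].
\]
On $\Omega_z$, both terms on the right have oscillation at most $C\rho_{k'}K$ on $B'$, by Lemma \ref{lem:local}. So the margin on $B'$ changes by at most $CK3^{-k'}\le3^{g(k')-k'/2}$. Thus on $H_z\cap\Omega_z$ the cell $B'$ is good for every $\eta_p$. Each $\eta_p$ is uniform, so the left side of \eqref{eq:step} is at most $Q_{k'}$. The errors in \eqref{eq:step} sum to at most $C3^{-cj}$ over all steps. Therefore $Q_{k_*}\ge\epsilon/10$.

\emph{Step 3: A good cell, once filled, releases chips.} Let $k=k_*$, so that $K\asymp3^{0.8k}$. Suppose that $a\notin B$, that $B$ is good, and that $\eta$, $\eta+\sigma$, and $\eta+\sigma+K\one_z$ are calm. We claim that
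\begin{equation}\label{eq:surgery}
Y(\eta^B)\ge Y(\eta+K\one_z).
\end{equation}
Put $U=u[\eta^B+\sigma]$. On $B^\circ$ the function $f=-\Delta U=3-[\eta^B+\sigma]$ takes values in $[0,3]$. If $|f|\le3^{0.9k}$, then Lemma \ref{lem:local} gives $|x_B(U)-x_B(u[\eta+\sigma])|\le C3^{-0.1k}$, and Lemma \ref{lem:release} applies to $U$. So in any case $|f|\ge c_03^{0.9k}$.

The three corner subcells of depth $\ell=\lceil0.1k\rceil+C$ hold at most half of this mass. Outside them each $h_b$ is at least $\frac13(3/5)^\ell$, by the harmonic extension rule. Hence $\langle f,h_b\rangle\ge c3^{0.85k}$ for every corner $b$. For $v=u[\eta+\sigma+K\one_z]-U$, the right side of \eqref{eq:barrier} is at most $CK-\langle f,h_b\rangle<0$. So $v\le0$ off $B^\circ$, which proves \eqref{eq:surgery}.

The cell containing $a$ contributes at most $3^{k-i}$ to $Q_k$. So \eqref{eq:calm} and \eqref{eq:surgery} give $\avg_B\EE[Y(\eta^B)-Y(\eta)]\ge\epsilon K/20$. By \eqref{eq:mean}, $\EE[Y(\eta_B)-Y(\eta)]\le9\cdot2^k$. Since $2<3^{0.8}$, the proposition follows.
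\end{proof}

\subsection{The response is not linear at any scale}

\begin{proof}[Proof of Theorem \ref{thm:outflow}]
Put $X_m=J(\eta+m\sigma_n)/m=J_m/m$. The formula for the mean odometer gives $\EE X_m\le C$. Let $\phi(x)=x/(1+x)$ and $f(m)=\EE\phi(X_m)\in[0,1]$. By \eqref{eq:cocycle}, $X_{Km}$ is an average of $K$ variables distributed like $X_m$, the first of which is $X_m$ itself. For $x,y\ge0$,
\[
\phi(y)+\phi'(y)(x-y)-\phi(x)=\frac{(x-y)^2}{(1+x)(1+y)^2}\ge(\phi(x)-\phi(y))^2.
\]
Hence for every $A>0$,
\begin{equation}\label{eq:jensen}
\EE\bigl(X_m\wedge A-X_{Km}\wedge A\bigr)^2\le K(1+A)^4\bigl(f(Km)-f(m)\bigr).
\end{equation}
In particular $f$ is nondecreasing along powers of $3$.

Suppose that the conclusion fails for some $m$, and put $\epsilon_1=\epsilon\phi(\epsilon)/2$. Then $\PP(X_m\ge\epsilon_1)\ge\epsilon_1$ for every power $m$ of $3$ in $[3^{n/2-\ell/2},3^{n/2}]$. These $m$ are at least $3^{\ell/2}$. We will find $A$, a power $K$ of $3$, and a positive lower bound for the left side of \eqref{eq:jensen} at each such $m$, all depending only on $\epsilon$. For large $\ell$ this contradicts $f\le1$.

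Take $\sigma=m\sigma_n$, so that $Y(\eta)=mX_m$. Fix $j$ large in terms of $\epsilon_1$. Let $i$ be maximal with $C_23^{i/2+j/100}\le\epsilon_1m$, where $C_2$ is a large constant. The function $U=u[\eta+\sigma]$ is nonnegative and vanishes at $a$. So by \eqref{eq:green}, $3^i|x_{B_*}(U)|$ is comparable to $Y+\langle\Delta U,h_a\rangle$. With probability at least $\epsilon_1/2$ we have both $\epsilon_1m\le Y\le3^{0.6i}$ and $\|\Delta U\|_{B_*}\le3^{i/2+j/100}$. In that case the margin equals $|x_{B_*}(U)|$, and $B_*$ is good. Thus Proposition \ref{prop:influence} applies. From now on constants may depend on $\epsilon$ and $j$, and $m\le C3^{i/2}$.

Let $B\subset B_*$ have level $k_*$. Call a configuration on $B^\circ$ \emph{full} if it is stable, has no forbidden set, and equals $3$ on the rim. The rim is connected and contains the neighbors in $B$ of all three corners. So it burns entirely as soon as one corner does, and the rest of $B^\circ$ burns once all corners have. Replacing one full configuration by another therefore preserves recurrence. If $\nu$ is the number of full configurations, then
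\[
\Theta_B=\nu\,\one\{\eta\equiv3\text{ on }B^\circ\}-\one\{\eta|_{B^\circ}\text{ is full}\}
\]
has mean zero given the heights off $B^\circ$. Hence the $\Theta_B$ are orthogonal, and $\|\sum_B\Theta_B\|_{L^2}\le C3^{i/2}$. Put $e=3\cdot\one_{B^\circ}$. For every increasing function $\Psi$,
\begin{equation}\label{eq:russo}
\EE[\Psi\Theta_B]=\EE\bigl[\Psi(\eta^B)-\Psi(\eta);\ \eta|_{B^\circ}\text{ is full}\bigr]\le\EE[\Psi(\eta+e)-\Psi(\eta)].
\end{equation}
We use this three times.

First, the map $\eta\mapsto\eta_B$ is at most $4^{|B|}$-to-$1$. So Proposition \ref{prop:influence} gives $\avg_B\EE[Y\Theta_B]\ge c$.

Second, $\EE[m(X_{Km}\wedge A)\Theta_B]\le C/K$, by \eqref{eq:mean}.

Third, let $\Psi=(Y-Am)_+$. For $p\ge0$ we have $Y(\eta+pe+\cdot)=J(\eta+pe)+Y([\eta+pe]+\cdot)$, and $J(\eta+pe)\ge0$. By convexity and stationarity, each increment $\Psi(\eta+(p+1)e)-\Psi(\eta+pe)$ has mean at least that of the first. Sum over $p<m$, and use \eqref{eq:sink} and Markov's inequality:
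\[
m\,\EE[\Psi\Theta_B]\le\|Y(\eta+me)-Y(\eta)\|_{L^2}\ \PP\bigl(Y(\eta+me)>Am\bigr)^{1/2}\le CmA^{-1/2}.
\]

For large $A$ and $K$, these three estimates give
\[
c3^i\le m\,\EE\Bigl[(X_m\wedge A-X_{Km}\wedge A)\sum_B\Theta_B\Bigr]\le C3^i\,\|X_m\wedge A-X_{Km}\wedge A\|_{L^2}.
\]
This is the required lower bound.
\end{proof}

\section{Avalanches on $SG$: Proofs of Theorems \ref{thm:fixed}, \ref{thm:joint}, and \ref{thm:multi}}\label{sec:aval}

\subsection{Few waves change few types}
An \emph{interior configuration} of $G_n$ is one that is recurrent when all three corners are sinks. A \textbf{move} from such a $\xi$ is an integer function $v$ on $G_n$ such that $\xi+\Delta v$, restricted to $G_n^\circ$, is again an interior configuration. The \emph{size} of the move is the largest of $\rho_n^{-1}\osc_{\partial G_n}v$ and the three numbers $|\nabla_av|$. Moves can be reversed and composed, and size is subadditive.

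\begin{lemma}\label{lem:roots}
For every $\epsilon>0$ there is $\ell$ with the following property, for all large $n$. For each sink set $S$ there is a set $\mathcal{T}^S$ of interior configurations of $G_n$ whose stationary probability is at least $1-\epsilon$. No move of size at most $3^{n/2-\ell}$ leads from $\mathcal{T}^S$ to $\mathcal{T}^{S'}$ when $S\ne S'$.
\end{lemma}

\begin{proof}
Let $M$ be a large power of $3$, let $\ell$ be large in terms of $M$, and put $w=3^{\lceil n/2-\ell\rceil}$. Call $\xi$ \emph{soft} at a corner $a$ if some move of size at most $Mw$ has $|\nabla_av|\ge w-1$. Call it \emph{rigid} at $a$ if every move of size at most $2Mw$ has $|\nabla_av|<w/3$. By composition, no move of size at most $w$ joins a configuration rigid at $a$ to one soft at $a$. Let $\mathcal{T}^S$ consist of the configurations that are rigid at the corners in $S$ and soft at the others.

If $a\notin S$, the move $u[\eta+w\one_a]$ has $|\nabla_av|\ge w-1$ and expected size at most $Cw$. So $\eta$ is soft at $a$ with probability at least $1-C/M$.

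If $a\in S$, put $m=3Mw$. Let $v^\pm=u[\eta\pm m\sigma_n]$, redefined to be $\pm m\lceil\rho_n\rceil$ on $S\setminus\{a\}$. These are moves, and $|\nabla_bv^\pm\pm m|\le1$ at each corner $b\notin S$. Let $v$ be any move of size at most $2Mw$, normalized by $v(a)=0$. By Lemma \ref{lem:max}, $v-v^+$ attains its maximum at a corner. That corner lies in $S$, since $\nabla_b(v-v^+)>0$ for $b\notin S$. So $v\le v^+$, and likewise $v\ge v^-$. Hence $\nabla_av^-\le\nabla_av\le\nabla_av^+$. By \eqref{eq:cocycle}, both $\nabla_av^+$ and $-\nabla_av^-$ have the law of $J_m$. Theorem \ref{thm:outflow} now shows that $\eta$ is rigid at $a$ with probability close to $1$.
\end{proof}

A root set does not always determine the type. The root sets of the subcells nearly do.

\begin{lemma}\label{lem:guess}
There is a rule that guesses the type of a cell from the root sets of its depth-$h$ subcells. For a uniform forest of any given type, it errs with probability at most $(4/5)^h$.
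\end{lemma}

\begin{proof}
The data determine the root set, so take a uniform forest with two given roots. Let $p$ be the conditional probability of one of the two types given the data, and let $v_h=\EE\,p(1-p)$. We guess the more likely type. Given either type, the error probability is at most $4v_h$. Since $v_0=1/4$, it suffices to show that $v_{h+1}\le\frac45v_h$.

The root sets of the children record which child contains the outgoing edge of each midpoint. There are six possibilities, forming three mirror pairs. We count forests in units of $Z_1Z_2^2$, taken at the level of the children, so that the total is $20$.

In the first pair the children have $1$, $1$, and $3$ roots, and $p\in\{0,1\}$. In each of the other four cases, exactly two children have two roots, which gives $4$ units before cycles are excluded. Let $p_1,p_2$ be the conditional probabilities for these two children, and put $q_i=1-p_i$. Before cycles are excluded they are independent, and symmetric about $1/2$.

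In the second pair no cycle can arise, and $1-p=q_1q_2$ for a suitable labeling. So $\EE\,p(1-p)=\frac14-(\frac12-v_h)^2\le v_h$. In the third pair a cycle surrounds the central hole with conditional probability $q_1q_2$. Here $p=p_1/(1-q_1q_2)$, and
\[
\EE\bigl[(1-q_1q_2)\,p(1-p)\bigr]=\EE\,\frac{p_1q_1p_2}{1-q_1q_2}\le v_h.
\]
Altogether $v_{h+1}\le\frac{16}{20}v_h$.
\end{proof}

A \textbf{chain} is a nested sequence of cells of $G_N$, one of each level. Its \textbf{side cells} are the siblings of its members.

\begin{lemma}\label{lem:agree}
Fix $\epsilon>0$. For large $N$, and for all $S$ and $z$, the following holds outside an event of probability $3^{-N}$. For every $j\ge0$, the forest of each of the first $t_j$ waves gives the same type as $F$ to all but $\epsilon N$ of the side cells of level at least $j$ of any chain.
\end{lemma}

\begin{proof}
Consider either $\eta$ or a uniform $\zeta$, together with its forest. We ignore cells containing $z$; a chain has at most two such side cells. Call a cell of level at least $\sqrt N$ \emph{bad} if the guess of Lemma \ref{lem:guess} is wrong, or if some depth-$h$ subcell with root set $S'$ carries a configuration outside $\mathcal{T}^{S'}$. Here Lemma \ref{lem:roots} is used with parameter $\epsilon'$. By Lemma \ref{lem:dec}, any $r$ cells with disjoint interiors are all bad with probability at most $\bigl((4/5)^h+8\cdot3^h\epsilon'\bigr)^r$.

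Call the configuration \emph{regular} if no chain has more than $\epsilon N/3$ bad side cells, and every cell $B$ of level $k$ has $\cN_B\le N3^{k/2}$. Choose $h$ large and then $\epsilon'$ small. A union bound over the $3^N$ chains and the subsets of their side cells, together with Lemma \ref{lem:noise}, shows that regularity fails with probability at most $9^{-N}$. By \eqref{eq:mtt}, the expected number of waves with an irregular $\zeta$ is at most $C\rho_N9^{-N}$. So we may assume that $\eta$ and all its $\zeta$'s are regular.

For one of the first $t_j$ waves, $\zeta=\eta+\Delta v$ away from $z$, where $0\le v\le t_j$. Let $B$ be a cell of level at least $j$, and apply \eqref{eq:green} to the level-$j$ subcells at its corners. We find that $v$ restricts to a move on $B$ of size at most $CN3^{j/2}$. Now take a side cell of level at least $j+\sqrt N$ which is bad for neither configuration. By Lemma \ref{lem:roots}, its depth-$h$ subcells have the same root sets in both forests. The guesses therefore agree, and so do the types.
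\end{proof}

\subsection{Strands and forks}
We treat two cases together.
\begin{itemize}[wide]
\item \emph{The bulk case.} Choose a uniform chain $(B_i(z))_i$ and a uniform vertex $z$ of $B_0(z)$. The law of $z$ is within a constant factor of uniform.
\item \emph{The corner case.} The vertex $z$ is fixed, $o\notin S$, and $B_i(z)=G_i$. We ignore the boundedly many levels with $z\notin G_i$. In the definitions of ``reaches'' and ``inward'' below, $o$ does not count as a corner.
\end{itemize}
A wave \textbf{covers} a cell if it contains that cell. It \textbf{reaches level $i$} if it contains a corner of $B_i(z)$ or a neighbor of one.

Fix $L$. A \textbf{block} of \emph{height} $i\in L\mathbb{Z}$ is a pair $(B,B')$, where $B$ has level $i+L$ and $B'\subset B$ has level $i$. It is \emph{degenerate} if $B$ and $B'$ share a corner. Given a forest and $x\in\partial B\cup\partial B'$, follow the outgoing edges from $x$ as long as they are edges of $B$ but not of $B'$. Let $r(x)\in\partial B\cup\partial B'$ be the endpoint. The map $r$ is determined by the types of the $2L$ side cells between $B'$ and $B$. The block is
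\begin{itemize}
\item \textbf{inward} if $r(b)\in\partial B'$ for some corner $b$ of $B$;
\item \textbf{triple} if $\partial B=\{b,y_1,y_2\}$ with $r(b)\in\partial B'$ and $y_1,y_2\in r(\partial B')$.
\end{itemize}

\begin{lemma}\label{lem:blocks}
For a uniform forest of $B$ of any type,
\[
\avg_{B'}\ \PP(\text{inward})\le C3^{-\theta L},\qquad\sum_{B'}\PP(\text{triple})\le C(3/5)^L.
\]
In the corner case, if $o$ is not a root, a block of the chain of $z$ is inward with probability at most $3^{-L}$.
\end{lemma}

\begin{proof}
If $r(b)\in\partial B'$ and $b\notin B'$, then the path from $b$ to its root crosses $B'$. So both bounds on inward blocks follow from Lemma \ref{lem:cross}.

In a triple block, $r(b),y_1,y_2$ are distinct, because a shared corner meets no edge of $B$ outside $B'$. So the forest outside $B'$ consists of three trees, each joining a corner of $B$ to a corner of $B'$. Let $\pi(B')$ be the probability of this for a uniform spanning tree of $B$. On that event the branch point of the three corners lies in $B'$, so $\sum_{B'}\pi(B')\le2$. For a degenerate block, $\pi(B')\le3^{-L}$ by Lemma \ref{lem:cross}.

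For a type with $p$ roots, the forest in $B'$ must have $p$ components. Since $Z_p/Z_1$ is proportional to $\rho_k^{p-1}$, the probability is at most $\pi(B')(3/5)^{(p-1)L}$. In a nondegenerate triple block, $y_1$ and $y_2$ are roots of $B$, so $p\ge2$.
\end{proof}

Let $F'$ be the forest of a wave. Call a block \emph{clean} if $F$ and $F'$ give the same types to its side cells.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=(\alph*),wide]
\item If the wave reaches level $i$, then with at most one exception the blocks of the chain of $z$ inside $B_i(z)$ are inward for $F'$.
\item Suppose that the wave covers the outer cell of a clean nondegenerate block of height $i$ in the chain of $z$. Then this chain has a side cell $\Phi$ of some level $i'\ge i$ such that the wave reaches level $i'$. Moreover, there is a chain through $\Phi$ all of whose clean blocks inside $\Phi$ are triple.
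\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b_*$ be the corner that the wave contains or adjoins. A block with $b_*\in B'$ is inward, since $r(b_*)=b_*$. If $b_*\notin B$, then the wave contains a corner of $B$. The last corner $b$ of $B$ on its path to $z$ has $r(b)\in\partial B'$. At most one block remains.

(b) Call a cell a \emph{fork} if one of its corners is a root for neither forest, and has different roots in the two. Let $x$ be the last vertex in $B_i(z)$ on the $F$-path from $z$ to $S$. Starting at $x$, jump from corner to root through the side cells of level at least $i$, in each of the two forests. The first jumps agree, since the block is clean and nondegenerate.

The $F$-sequence ends in $S$, while the $F'$-path from $x$ stays in the wave. So the two sequences part at a vertex $x'$ of the wave, outside $B_i(z)$. In both forests $x'$ is a root of the cell just traversed. Hence in both it is a non-root of the other side cell $\Phi$ containing it, and $\Phi$ is a fork. The wave is connected and contains $x'$, so it reaches the level of $\Phi$.

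The same argument, run from the distinguished corner through the three children, shows that every fork of positive level has a child which is a fork. This gives a chain of forks inside $\Phi$. Let $(B,B')$ be a clean block of it, and let $b\in\partial B$ have roots $y_1\ne y_2$ in the two forests. Then $r(b)\in\partial B'$, since otherwise $r(b)$ would be the root in both. The last vertices in $B'$ of the two paths from $b$ are sent by $r$ to $y_1$ and $y_2$. So the block is triple.
\end{proof}

\subsection{The upper bound}
For $0\le k\le n\le N$, let $E_{k,n}$ be the event that $\sW\ge t_k$ and, if $k<n$, that one of the first $t_{k+1}$ waves reaches level $n$.

\begin{proposition}\label{prop:upper}
Uniformly in $k$ and $n$,
\[
\PP(E_{k,n})\le\begin{cases}3^{-k/2-\theta(n-k)+o(N)}&\text{in the bulk case},\\ 3^{-n/2+o(N)}&\text{in the corner case}.\end{cases}
\]
\end{proposition}

\begin{proof}
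Fix a small $\delta>0$, take $L$ large, and let $D$ be a multiple of $L$ nearest to $\delta N$. We work on the event of Lemma \ref{lem:agree}, with $\epsilon=\delta^2/L$. Set $B_i(z)=G_N$ for $i>N$; this cell is never covered. Consider first the bulk case.

\emph{Step 1: What the avalanche forces on the forest.}
Let $j_0$ be the largest multiple of $L$ in $[0,k]$ such that none of the first $t_{j_0}$ waves covers $B_{j_0+D}(z)$. If there is none, put $j_0=-L$. Set $j_1=j_0+L$.

As long as $j_p\le k$, one of the first $t_{j_p}$ waves covers $B_{j_p+D}(z)$; fix such a wave. Suppose that the chain of $z$ has a clean nondegenerate block with height in $[j_p,j_p+D)$. Then apply Lemma \ref{lem:geom}(b) to the highest one. This gives a side cell $\Phi_p$ of level $i_p\ge j_p$, and a chain through it. If there is no such block, put $i_p=j_p$. Let $j_{p+1}$ be the least multiple of $L$ that exceeds $i_p$ and is at least $j_p+D$. Stop at the first $j_s>k$. Note that $s=O(1/\delta)$, and that the cells $\Phi_p$ are distinct.

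By Lemmas \ref{lem:agree} and \ref{lem:geom}, the forest $F$ has the following properties, apart from $O(\delta N/L)$ exceptional heights.
\begin{enumerate}[label=(\roman*)]
\item At each height in $[j_1,\max(j_s,n))$, the block of $z$ is inward.
\item At each height in $[j_p,j_{p+1})$ with $1\le p<s$, either the block of $z$ is degenerate, or the chosen chain has a triple block of that height inside $\Phi_p$.
\end{enumerate}
For (i) at heights below $j_s$ we use the covering waves. Above $j_s$ we use the wave that reaches level $n$, whose index is at most $t_{k+1}\le t_{j_s}$. For (ii), the blocks of $z$ between $i_p+L$ and $j_p+D$ are degenerate or not clean, by our choice of the highest block. By Lemma \ref{lem:agree} again, (i) and (ii) also hold for the forest of each of the first $t_{j_0}$ waves.

\emph{Step 2: The probability of these properties.}
Fix the numbers $j_p$ and $i_p$, the exceptional heights, and the alternative taken in (ii) at each height. There are $N^{O(1/\delta)}C^{N/L}$ choices. Let $H$ be the event that (i) and (ii) hold at the nonexceptional heights at least $j_0+D$, for some choice of the cells $\Phi_p$ and their chains. This event depends only on the oriented forest outside $B_{j_0+D}(z)$.

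Take a uniform forest rooted at $S$, and reveal its types from the top down. Average over the chain of $z$, and sum over the chain in each $\Phi_p$ between levels $i_p$ and $\max(j_p,j_0+D)$. By Lemma \ref{lem:blocks}, a height with an inward and a triple block contributes a factor $C3^{-\theta L}(3/5)^L$. At a nonexceptional height in $[j_p,i_p)$ the second alternative in (ii) holds, and we take it. At the other nonexceptional heights below $j_s$ the block of $z$ is degenerate, which contributes $3^{1-L}$. Both factors are at most $C3^{-L/2}$, since $\theta+\log_3(5/3)>0.7$. A height in $[j_s,n)$ contributes $C3^{-\theta L}$. An exceptional height costs an extra factor of at most $9^L$. Since $j_s>k$ and $\theta<1/2$,
\begin{equation}\label{eq:H}
\PP(H)\le3^{-(j_s-j_0)/2-\theta(n-j_s)_++O(\delta N)}\le3^{-(k-j_0)/2-\theta(n-k)+O(\delta N)}.
\end{equation}
If $j_0=-L$, this is the bound we want.

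\emph{Step 3: Counting waves.}
Let $j_0\ge0$ and $B=B_{j_0+D}(z)$. Each $\eta$ under consideration has at least $t_{j_0}/2$ waves that do not cover $B$ and whose forests lie in $H$. We count such forests for a fixed oriented forest outside $B$. The outside determines the set $S'$ of corners, other than $z$, with no outgoing edge in $B$.

Since $B$ is not covered, some $b\in S'$ lies outside the wave. Redirect to $b$ the corners that were joined to $z$ inside $B$. This gives a type with root set $S'$, and each forest of that type completes the outside to a forest rooted at $S$. By \eqref{eq:mtt} in $B$, there are at most $C\rho_{j_0+D}$ times as many forests of $B$ rooted at $S'\cup\{z\}$. So the probability of the $\eta$ under consideration is at most
\[
C\rho_{j_0+D}\,t_{j_0}^{-1}\,\PP(H)=C\rho_D3^{-j_0/2}\,\PP(H).
\]
Insert \eqref{eq:H}, sum over the choices made in Step 2, and let $\delta\to0$.

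In the corner case take $j_{p+1}=j_p+D$ and use only (i). Each nonexceptional height contributes $3^{-L}$. Step 3 then gives $3^{-j_0/2-(n-j_0)+O(\delta N)}\le3^{-n/2+O(\delta N)}$.
\end{proof}

If $\sW\ge t_k$ and some wave reaches level $n\ge k$, then $E_{k',n}$ occurs for some $k'\in[k,n]$. So in the bulk case
\begin{equation}\label{eq:bulk}
\PP(\sW\ge t_k)\le3^{-k/2+o(N)},\qquad
\PP(\sW\ge t_k,\ \text{level }n\text{ is reached})\le3^{-k/2-\theta(n-k)+o(N)}.
\end{equation}
In the corner case, the event that $\sW\ge t_n$ or level $n$ is reached depends only on the heights in $G_n^\circ\cup\{o\}$, and it is increasing. By Lemma \ref{lem:dec} we may bound it in the graph $G_n$. Hence, uniformly in $N\ge n$,
\begin{equation}\label{eq:corner}
\PP(\sW\ge t_n\ \text{or level }n\text{ is reached})\le3^{-n/2+o(n)}.
\end{equation}

\subsection{The lower bound}
For $k\le n\le N-2$, let $X_{k,n}$ be the number of waves that contain some cell of level $n$ but do not cover $B_k(z)$. Such a wave reaches level $n-1$.

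\begin{proposition}\label{prop:lower}
Fix $0<\delta<1$. In the bulk case, for $\delta N\le k\le n\le N-2$,
\[
\PP(X_{k,n}\ge t_{k-\delta N})\ge3^{-k/2-\theta(n-k)-o(N)}.
\]
In the corner case, $\PP(X_{n,n}\ge t_{(1-\delta)n})\ge3^{-n/2-o(n)}$, uniformly in $N\ge n+2$.
\end{proposition}

\begin{proof}
Write $X=X_{k,n}$ and $B=B_k(z)$, with $k=n$ in the corner case. We first show that
\begin{equation}\label{eq:first}
\EE X\ge c\rho_k3^{-\theta(n-k)}.
\end{equation}
Suppose that $F$ restricts to a tree on a level-$n$ cell sharing no edge with $B$, and that the path from the root of this cell crosses $B$. Let its first edge in $B$ leave the corner $b$, and let $S'$ be the root set of $B$. Replace $F\cap B$ by any forest rooted at $S'\cup\{z\}$ that joins $b$ to $z$. The resulting wave contains the level-$n$ cell. It does not cover $B$, since some root of $B$ is joined to $S$ without using an edge of $B$. By \eqref{eq:mtt}, the number of forests is multiplied by at least $\mathsf{G}^{S'}(z,b)$, computed in the graph $B$.

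In the bulk case this Green function is at least $c\rho_kh_b(z)$, whose average over $z\in B^\circ$ is at least $c\rho_k$. With probability at least $c$, a given cell of level $n+2$ has a child carrying a tree, in which the child at the root and one other child both carry trees. The path from the latter crosses the former. By Lemma \ref{lem:cross}, it crosses at least $c\lambda^{n-k}$ cells of level $k$ there on average. This proves \eqref{eq:first}.

In the corner case, with probability at least $c$, the cell $G_{n+1}$ carries a tree, and one of its outer children carries a tree whose path to the root crosses $G_n$. Then $S'$ is a single corner, and $\mathsf{G}^{S'}(z,b)/\mathsf{G}^{S'}(b,b)\to1/2$. So \eqref{eq:first} holds again.

A wave that does not cover $B$ misses one of its corners. Applying Lemma \ref{lem:local} to $u=u[\eta+\one_z]$, we obtain
\begin{equation}\label{eq:cap}
X\le\sum_{b\in\partial B}\bigl(u(z)-u(b)\bigr)\le C\rho_k\bigl(\cN_B(\eta)+\cN_B([\eta+\one_z])\bigr).
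\end{equation}
In the bulk case, Lemma \ref{lem:noise} shows that the event $X>Nt_k$ contributes negligibly to \eqref{eq:first}. By \eqref{eq:bulk}, the event $X<t_{k-\delta N}$ contributes at most $\sum_{j\le k-\delta N}\rho_j3^{-\theta(n-j)+o(N)}$, which is also negligible. Dividing \eqref{eq:first}by $Nt_k$ gives the claim. The corner case is the same, with $n$ in place of $N$ and \eqref{eq:corner} in place of \eqref{eq:bulk}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Outside the event in \eqref{eq:corner} we have $\sA\le3^{n+1}$, $\sR\le2^n$, $\sW\le t_n$, and $\sT\le3^{n+1}t_n$. If $X_{n,n}\ge t\ge1$, then $\sA\ge3^n$, $\sR\ge2^{n-1}$, $\sW\ge t$, and $\sT\ge3^nt$. The four formulas follow from Proposition \ref{prop:lower} on letting $\delta\to0$.

An avalanche that does not reach level $n$ is determined by finitely many heights, and \eqref{eq:corner} is uniform in $N$. So finiteness and the four formulas pass to weak limits.
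\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:joint} and \ref{thm:multi}]
If $\sA\ge3^n$, then level $n-1$ is reached. If $X_{k,n}\ge t\ge1$, then $\sA\ge3^n$, $\sW\ge t$, and $\sT\ge3^nt$. So Theorem \ref{thm:joint} follows from \eqref{eq:bulk} and Proposition \ref{prop:lower}.

The second inequality in \eqref{eq:cap}, with $B=G_N$, shows that $\sW/t_N$ has a Gaussian tail. Decompose according to the scales of $\sW$ and $\sA$, and use $\sT\le\sA\sW$. Together with the lower bound above, this gives
\[
\frac{\log\EE\sT^q}{\log V}\longrightarrow\max_{0\le\beta\le\alpha\le1}\Bigl[q(\alpha+\kappa\beta)-\frac\beta2-\theta(\alpha-\beta)\Bigr].
\]
The maximum is attained at one of the vertices $(\alpha,\beta)=(0,0),(1,0),(1,1)$, and these give the three terms in Theorem \ref{thm:multi}.

In the same way, $-\log\PP(\sT\ge V^\gamma)/\log V$ converges to the minimum of $\theta\alpha+\theta'\kappa\beta$ over the same triangle, subject to $\alpha+\kappa\beta\ge\gamma$. Since $\theta<\theta'$, the minimizer has $\alpha=\min(\gamma,1)$.
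\end{proof}

\section{Open questions}\label{sec:open}

\emph{Log-periodic oscillations.}
Our estimates identify exponents only. They do not resolve the oscillations observed in \cite{KZMS,DV}, whose deterministic counterpart is established in \cite{CKF}.

\begin{openquestion}
In Theorem \ref{thm:fixed}, is $x^{1/2}\PP(\sA\ge x)$ asymptotic, in infinite volume, to a periodic function of $\log x$?
\end{openquestion}

\emph{Other nested fractals.}
The exponent $1/2$ comes from mass fluctuations, and $\theta$ comes from the spanning tree. The Vicsek graph \cite{HKS2} shows that some hypothesis such as \eqref{eq:kernel} is needed for the first mechanism to operate.

\begin{openquestion}
For which nested fractal graphs does Theorem \ref{thm:outflow} hold? When it does, is the tail exponent of the area at a random vertex the minimum of $1/2$ and the analogue of $\theta$?
\end{openquestion}

\emph{The square lattice.}
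On a level-$k$ cell the mass fluctuation $3^{k/2}$ is far below the spacing $3^k$ between the currents of integer-valued harmonic functions. On a square of $\mathbb{Z}^2$ both quantities are of the order of the side length. It would be interesting to know whether Theorem \ref{thm:outflow} has an analogue in this borderline case.

\begin{thebibliography}{99}
\bibitem{AD} A.~A. Ali and D.~Dhar, \emph{Structure of avalanches and breakdown of simple scaling in the Abelian sandpile model in one dimension}, Phys. Rev. E \textbf{52} (1995).
\bibitem{BTW} P.~Bak, C.~Tang, and K.~Wiesenfeld, \emph{Self-organized criticality: an explanation of $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987).
\bibitem{BHJ} S.~Bhupatiraju, J.~Hanson, and A.~A. J\'arai, \emph{Inequalities for critical exponents in $d$-dimensional sandpiles}, Electron. J. Probab. \textbf{22} (2017).
\bibitem{BR} A.~Bou-Rabee, \emph{Sandpile avalanches in two dimensions are finite}, arXiv:2610.13940.
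\bibitem{CCC} L.~Cattani, L.~Chiarini, and A.~Cipriani, \emph{Avalanches of the Abelian sandpile on the hierarchical lattice}, arXiv:2610.32687.
\bibitem{CC} S.-C. Chang and L.-C. Chen, \emph{Number of connected spanning subgraphs on the Sierpinski gasket}, Discrete Math. Theor. Comput. Sci. \textbf{11} (2009).
\bibitem{CKF} J.~P. Chen and J.~Kudler-Flam, \emph{Laplacian growth and sandpiles on the Sierpi\'nski gasket: limit shape universality and exact solutions}, Ann. Inst. Henri Poincar\'e D \textbf{7} (2020); arXiv:1807.08748.
\bibitem{DPV} F.~Daerden, V.~B. Priezzhev, and C.~Vanderzande, \emph{Waves in the sandpile model on fractal lattices}, Physica A \textbf{292} (2001); preprint version arXiv:cond-mat/0003298.
\bibitem{DV} F.~Daerden and C.~Vanderzande, \emph{Sandpiles on a Sierpinski gasket}, Physica A \textbf{256} (1998).
\bibitem{DST} M.~De~Menech, A.~L. Stella, and C.~Tebaldi, \emph{Rare events and breakdown of simple scaling in the Abelian sandpile model}, Phys. Rev. E \textbf{58} (1998).
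\bibitem{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990).
\bibitem{DD} D.~Dhar and A.~Dhar, \emph{Distribution of sizes of erased loops for loop-erased random walks}, Phys. Rev. E \textbf{55} (1997).
\bibitem{DMaj} D.~Dhar and S.~N. Majumdar, \emph{Abelian sandpile model on the Bethe lattice}, J. Phys. A \textbf{23} (1990).
\bibitem{DMan} D.~Dhar and S.~S. Manna, \emph{Inverse avalanches in the Abelian sandpile model}, Phys. Rev. E \textbf{49} (1994).
\bibitem{GJ} S.~L. Gamlin and A.~A. J\'arai, \emph{Anchored burning bijections on finite and infinite graphs}, Electron. J. Probab. \textbf{19} (2014).
\bibitem{HKS1} N.~Heizmann, R.~Kaiser, and E.~Sava-Huss, \emph{Average height for Abelian sandpiles and the looping constant on Sierpinski graphs}, arXiv:2308.03445.
\bibitem{HKS2} N.~Heizmann, R.~Kaiser, and E.~Sava-Huss, \emph{Sandpiles on the Vicsek fractal explode with probability $1/4$}, arXiv:2312.13647.
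\bibitem{Hut} T.~Hutchcroft, \emph{Universality of high-dimensional spanning forests and sandpiles}, Probab. Theory Related Fields \textbf{176} (2020).
\bibitem{IKP} E.~V. Ivashkevich, D.~V. Ktitarev, and V.~B. Priezzhev, \emph{Waves of topplings in an Abelian sandpile}, Physica A \textbf{209} (1994).
\bibitem{Jar} A.~A. J\'arai, \emph{Sandpile models}, Probab. Surv. \textbf{15} (2018).
\bibitem{KSU} R.~Kaiser, E.~Sava-Huss, and J.~\"Uberbacher, \emph{Limit shape, avalanches, and stabilisation of abelian sandpiles on comb lattices}, arXiv:2609.21359.
\bibitem{KZMS} B.~Kutnjak-Urbanc, S.~Zapperi, S.~Milo\v{s}evi\'c, and H.~E. Stanley, \emph{Sandpile model on the Sierpinski gasket fractal}, Phys. Rev. E \textbf{54} (1996).
\bibitem{LLS} X.~Li, R.~Liu, and D.~Shiraishi, \emph{Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile}, arXiv:2605.19419.
\bibitem{MD} S.~N. Majumdar and D.~Dhar, \emph{Equivalence between the Abelian sandpile model and the $q\to0$ limit of the Potts model}, Physica A \textbf{185} (1992).
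\bibitem{MN} M.~Matter and T.~Nagnibeda, \emph{Abelian sandpile model on randomly rooted graphs and self-similar groups}, Israel J. Math. \textbf{199} (2014).
\bibitem{Mer} C.~Merino L\'opez, \emph{Chip firing and the Tutte polynomial}, Ann. Comb. \textbf{1} (1997).
\bibitem{STW} M.~Shinoda, E.~Teufl, and S.~Wagner, \emph{Uniform spanning trees on Sierpi\'nski graphs}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{11} (2014).
\bibitem{Str} R.~S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.
\bibitem{TDS} C.~Tebaldi, M.~De~Menech, and A.~L. Stella, \emph{Multifractal scaling in the Bak--Tang--Wiesenfeld sandpile and edge events}, Phys. Rev. Lett. \textbf{83} (1999).
\end{thebibliography}

\end{document}
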